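\documentclass[a4paper, 12pt, oneside]{amsart}

\usepackage[a4paper, textwidth=155mm, textheight=215mm, hcentering]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\set{\lbrace}{\rbrace}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\e}{\varepsilon}

\title[The Basin at Infinity of Skew Products]{The Basin at Infinity of Attracting Skew Products:\\ A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Potthink recently determined when the basin at infinity of a polynomial $f$ bulges for a skew product $F(z,w) = (f(z) + r(z,w), g(w))$ with an attracting invariant fiber, and showed that otherwise the whole basin lies in the Julia set of $F$.
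    We give a short proof of the full theorem.
    The bulging case follows from one invariant region.
    In the remaining case, normality and Harnack's inequality would give a single orbit two different rates of escape.
    We also deduce Potthink's theorem on nowhere bulging in the transcendental setting from Baire's Theorem.
\end{abstract}
\maketitle

\section{Introduction}

We consider holomorphic skew products $F \colon \CC^2 \to \CC^2$ written as
\begin{equation}\label{eq:skew}
    F(z,w) = (f(z) + r(z,w), g(w)), \qquad r(z,0) \equiv 0, \quad g(0) = 0.
\end{equation}
Such a map preserves the fiber $\set{w=0}$ and acts on it by the \emph{fiber map} $f$.
The function $r$ is the \emph{perturbation}, and the fiber is \emph{attracting} when $\abs{g'(0)} < 1$.

A point of the fiber may be stable for $f$ and yet unstable for $F$.
We describe this in the terminology of \cite{Potthink}, writing $\F(F)$ and $\J(F)$ for the Fatou and Julia sets of $F$.

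\begin{definition}
    A Fatou component $U$ of $f$ is \emph{bulging} when $U \times \set{0} \subset \F(F)$, and \emph{non-bulging} otherwise.
    It is \emph{nowhere bulging} when $U \times \set{0} \subset \J(F)$.
\end{definition}

On an attracting fiber, periodic components with bounded orbits are bulging by work of Lilov \cite{Lilov} and Ji \cite{Ji}.
Unbounded orbits behave differently.
Benini, Potthink, and Raissy \cite{BPR} found a non-bulging Baker domain, and Potthink and Raissy \cite{PR} showed that even the basin at infinity of a polynomial skew product can be non-bulging.
Potthink then settled the case of this basin with the following result.

\begin{theorem}[{\cite[Theorem 1.2]{Potthink}}]\label{thm:basin}
    In \eqref{eq:skew}, suppose that $f$ is a polynomial of degree $d \geq 2$, that $r$ is a polynomial in $z$ of degree $\ell$, and that $g$ is a nonconstant entire function with $\abs{g'(0)} < 1$ whose zero at $0$ has order $m \geq 1$.
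    If $m < d < \ell$, then the basin at infinity of $f$ is nowhere bulging.
    In all other cases, it is bulging.
\end{theorem}

The hypothesis on $r$ means that $r(z,w) = \sum_{j=0}^{\ell} r_j(w) z^j$ with entire coefficients and $r_\ell \not\equiv 0$.
We allow $r \equiv 0$, in which case $\ell = -\infty$.

Our goal is a simpler proof of Theorem~\ref{thm:basin}.
The only earlier proof we know of is that of \cite[Section 3]{Potthink}.
For $m < d < \ell$, it puts $g$ into normal form, selects a dominant monomial of $r$, and estimates the orbits starting on a circle whose radius is tuned to the number of iterations.
A winding number computation then produces orbits that hit $\set{z=0}$, and a further argument passes from non-bulging to nowhere bulging.

We instead follow one orbit $(z_n,w_n)$ off the fiber and compute its escape rate $\lim (\log\abs{z_n})^{1/n}$ twice.
In the basin on the fiber, the rate is $d$.
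If a point of the basin belonged to $\F(F)$, Harnack's inequality would transfer this rate to nearby orbits.
Since $m < d$, the coefficient $r_\ell(w_n)$ would then decay too slowly to affect the growth of $z_n$, and so the rate would also be $\ell$.
This argument applies directly to every point of the basin, needs no change of coordinates, and treats $m = 1$ and $m \geq 2$ together.

The tools are not new.
The comparability of $\log\abs{f^n}$ at nearby escaping Fatou points is classical in one variable, see Baker \cite{Baker} and \cite[Lemma 7]{Bergweiler}, and Bergweiler, Rippon, and Stallard \cite{BRS} study these functions by means of Harnack's Theorem.
Analogous rates of convergence to a superattracting point of a skew product appear in work of Dujardin, Favre, and Ruggiero \cite{DFR}.
For the bulging case we show, as does \cite{Potthink}, that the leading term of $f$ remains dominant.
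Here we replace the explicit bounds on all iterates by an invariant wedge, of the kind used by Ueno \cite[Sections 2.1 and 3.1]{Ueno} to construct B\"ottcher coordinates.

We also give a short proof of the second theorem stated in the introduction of \cite{Potthink}, in a slightly stronger form.

\begin{theorem}\label{thm:nowhere}
    Let $f$ and $g$ be entire, with $g$ nonconstant and $g(0) = 0$, and let $X$ be the set of points whose orbit under $f$ is unbounded.
    For every $h$ in a dense $G_\delta$ subset of $\Hol(\CC,\CC)$, the map $F_h(z,w) \coloneqq (f(z) + wh(z), g(w))$ satisfies $X \times \set{0} \subset \J(F_h)$.
\end{theorem}

A Fatou component of $f$ that meets $X$ is called \emph{orbitally unbounded}, and by normality it is contained in $X$.
Thus, Theorem~\ref{thm:nowhere} includes \cite[Theorem 1.3]{Potthink}, which provides one $h$ making a given such component nowhere bulging.
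The idea of changing $h$ far away in order to send a nearby orbit back to the origin comes from \cite{PR} and \cite{Potthink}.
The standard Baire category method takes the place of their inductive constructions.
The examples in \cite[Sections 5 and 6]{Potthink} are not treated here.

\subsection*{Outline of the paper}
Section~\ref{sec:preliminaries} fixes the notion of normality and records two textbook facts.
Theorem~\ref{thm:basin} is proved in Section~\ref{sec:basin}.
The proof of Theorem~\ref{thm:nowhere}, in Section~\ref{sec:nowhere}, is independent of it.

\subsection*{Notation}
We write $D(0,\rho)$ for the open disk of radius $\rho$ about $0$, and set $\pi_z(z,w) = z$ and $\norm{(z,w)} = \abs{z} + \abs{w}$.
The space $\Hol(\CC,\CC)$ of entire functions carries the topology of locally uniform convergence, which is completely metrizable.

\section{Preliminaries}\label{sec:preliminaries}

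We use the same definition of the Fatou set as \cite{Potthink}.
A point lies in $\F(F)$ if it has an open neighborhood on which the iterates are \emph{normal}: every sequence of iterates has a subsequence tending locally uniformly either to a holomorphic map into $\CC^2$ or to $\infty$.
The Julia set is the closed set $\J(F) = \CC^2 \setminus \F(F)$.

\begin{lemma}\label{lemma:escape}
    If $p \in \F(F)$ and $F^{n_k}(p) \to \infty$, then $F^{n_k} \to \infty$ uniformly on a neighborhood of $p$.
\end{lemma}

\begin{proof}
    Let $K$ be a compact neighborhood of $p$ inside an open set on which the iterates are normal.
    No subsequence of $(F^{n_k})$ has a finite limit at $p$.
    Hence every subsequence has a further subsequence along which $\min_K \norm{F^{n_k}} \to \infty$, and so this holds along the whole sequence.
\end{proof}

We need Harnack's inequality at half the radius (see \cite[Chapter 6]{Ahlfors}): a positive harmonic function $u$ on $D(0,2\rho)$ satisfies
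\begin{equation}\label{eq:harnack}
    \tfrac{1}{3} u(0) \leq u(\rho) \leq 3u(0).
\end{equation}
We also use the usual comparison of the ratio and root tests: if $t_n > 0$ for all large $n$, then
\begin{equation}\label{eq:root}
    t_{n+1}/t_n \to s \quad\text{implies}\quad t_n^{1/n} \to s.
\end{equation}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:basin}}{the classification theorem}}\label{sec:basin}

Throughout this section, the hypotheses of Theorem~\ref{thm:basin} are in force.
By the Taylor expansion of $g$ at $0$, we can fix $\delta, \lambda \in (0,1)$ and $C > 0$ such that
\begin{equation}\label{eq:g}
    0 < \abs{g(w)} \leq \min\set{\lambda\abs{w}, C\abs{w}^m} \qquad \text{for } 0 < \abs{w} < \delta.
\end{equation}
The two assertions of the theorem are the following two lemmata.

\begin{lemma}\label{lemma:bulging}
    If $\ell \leq d$ or $m \geq d$, then $(\zeta,0) \in \F(F)$ for every $\zeta$ in the basin at infinity of $f$.
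\end{lemma}

\begin{proof}
    Let $k \coloneqq \max\set{\ell - d, 0}$.
    We show that for small $\e \in (0,\delta)$, the open set
    \begin{equation*}
        V \coloneqq \set{(z,w) \in \CC^2 \mid \abs{z} > 1/\e \text{ and } \abs{wz^k} < \e}
    \end{equation*}
    satisfies $F(V) \subset V$.
    Let $(z,w) \in V$ and $(z_1,w_1) \coloneqq F(z,w)$, and note that $\abs{z} > 1$ and $\abs{w} < \delta$.
    Let $a$ be the leading coefficient of $f$.
    Since $\ell \leq d + k$ and every $r_j$ vanishes at $0$, we have
    \begin{equation*}
        \abs{z_1 - az^d} \leq B\bigl(\abs{z}^{d-1} + \abs{w}\abs{z}^{d+k}\bigr) \leq 2B\e\abs{z}^d
    \end{equation*}
    with a constant $B$ depending only on $f$ and $r$.
    As $d \geq 2$, for small $\e$ this gives
    \begin{equation*}
        2\abs{z} \leq \tfrac{1}{2}\abs{a}\abs{z}^d \leq \abs{z_1} \leq 2\abs{a}\abs{z}^d.
    \end{equation*}
    It remains to check that $\abs{w_1z_1^k} < \e$.
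    If $\ell \leq d$, then $k = 0$ and $\abs{w_1} \leq \abs{w} < \e$.
    If $m \geq d$, then $\abs{w_1} \leq C\abs{w}^d$ by \eqref{eq:g}, and so, for small $\e$,
    \begin{equation*}
        \abs{w_1z_1^k} \leq C(2\abs{a})^k \abs{wz^k}^d \leq C(2\abs{a})^k \e^d < \e.
    \end{equation*}

    Thus $F$ maps $V$ into itself and at least doubles $\abs{z}$ there, so $F^n \to \infty$ uniformly on $V$.
    For large $N$, we have $F^N(\zeta,0) = (f^N(\zeta),0) \in V$.
    Then $F^{-N}(V)$ is a neighborhood of $(\zeta,0)$ on which $F^n \to \infty$ uniformly.
\end{proof}

\begin{lemma}\label{lemma:nonbulging}
    If $m < d < \ell$, then $(\zeta,0) \in \J(F)$ for every $\zeta$ in the basin at infinity of $f$.
\end{lemma}

\begin{proof}
    Suppose that $(\zeta,0) \in \F(F)$.
    By Lemma~\ref{lemma:escape}, there is $0 < \rho < \delta/2$ such that $F^n \to \infty$ uniformly on $\set{\zeta} \times D(0,2\rho)$.
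    The second coordinate stays bounded by \eqref{eq:g}, so the first tends to $\infty$ uniformly.
    Hence, for all large $n$, the function
    \begin{equation*}
        u_n(w) \coloneqq \log\abs{\pi_z F^n(\zeta,w)}
    \end{equation*}
    is positive and harmonic on $D(0,2\rho)$.
    Consider the single orbit $(z_n,w_n) \coloneqq F^n(\zeta,\rho)$.
    By \eqref{eq:g}, the numbers $w_n$ are nonzero and tend to $0$.
    For large $n$, set
    \begin{equation*}
        x_n \coloneqq \log\abs{z_n} = u_n(\rho) \qquad\text{and}\qquad y_n \coloneqq -\log\abs{w_n}.
    \end{equation*}
    Both sequences tend to $+\infty$.

    Since $f$ has degree $d$ and $u_n(0) = \log\abs{f^n(\zeta)} \to \infty$, we have $u_{n+1}(0) = d\,u_n(0) + O(1)$.
    Therefore $u_n(0)^{1/n} \to d$ by \eqref{eq:root}, and Harnack's inequality \eqref{eq:harnack} yields
    \begin{equation}\label{eq:rate}
        x_n^{1/n} \to d.
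    \end{equation}
    Likewise, $g$ vanishes to order $m$ at $0$, so $y_{n+1} = my_n + O(1)$ and $y_n^{1/n} \to m$.
    As $m < d$, it follows that $y_n = o(x_n)$.
    The coefficient $r_\ell \not\equiv 0$ vanishes to some finite order $\nu$ at $0$, and hence
    \begin{equation*}
        \log\abs{r_\ell(w_n)} = -\nu y_n + O(1) = o(x_n).
    \end{equation*}
    In particular, $r_\ell(w_n)z_n \to \infty$.
    Since $d \leq \ell - 1$ and the sequences $(r_j(w_n))_n$ are bounded, we obtain
    \begin{equation*}
        z_{n+1} = z_n^{\ell-1}\bigl(r_\ell(w_n)z_n + O(1)\bigr) = r_\ell(w_n)z_n^\ell\,(1 + o(1)).
    \end{equation*}
    Taking logarithms of the moduli gives $x_{n+1} = \ell x_n + o(x_n)$.
    Thus $x_n^{1/n} \to \ell$ by \eqref{eq:root}, which contradicts \eqref{eq:rate} because $\ell > d$.
\end{proof}

Lemmata~\ref{lemma:bulging} and~\ref{lemma:nonbulging} together prove Theorem~\ref{thm:basin}.

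\section{Nowhere Bulging}\label{sec:nowhere}

Let $f$, $g$, and $X$ be as in Theorem~\ref{thm:nowhere}.
For $q \in X$ and an integer $k \geq 1$, let $G(q,k)$ be the set of entire functions $h$ for which there exist $n \geq 0$ and $w \in \CC$ with
\begin{equation}\label{eq:return}
    \abs{w} < 1/k, \qquad \abs{f^n(q)} > k, \qquad \norm{F_h^n(q,w)} < 1.
\end{equation}

\begin{lemma}\label{lemma:dense}
    Each $G(q,k)$ is open and dense in $\Hol(\CC,\CC)$.
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:nowhere}]
    Choose a countable set $Q \subset X$ that is dense in $X$.
    By Baire's Theorem, the intersection of the sets $G(q,k)$ over $q \in Q$ and $k \geq 1$ is a dense $G_\delta$ set.
    Take $h$ in this intersection and $q \in Q$.
    By \eqref{eq:return}, there are integers $n_k$ and points $\omega_k \to 0$ such that $F_h^{n_k}(q,0) \to \infty$ while $\norm{F_h^{n_k}(q,\omega_k)} < 1$.
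    Lemma~\ref{lemma:escape} shows that $(q,0) \in \J(F_h)$.
    Since $\J(F_h)$ is closed, it contains $X \times \set{0}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:dense}]
    For fixed $n$ and $w$, the point $F_h^n(q,w)$ depends continuously on $h$, so $G(q,k)$ is open.

    For density, fix an entire function $h$ and $R > 0$.
    Choose $n$ such that $\abs{f^{n+1}(q)}$ exceeds both $k$ and $\max_{\abs{z} \leq R}\abs{f(z)}$.
    Then $\abs{f^n(q)} > R$.
    Moreover, the points $q, f(q), \dots, f^n(q)$ are distinct because the orbit of $q$ is infinite.
    Write $(z_j,w_j) \coloneqq F_h^j(q,w)$.
    By continuity, and since $g^n$ is nonconstant, we can fix $w$ with $0 < \abs{w} < 1/k$ so small that $z_0, \dots, z_n$ are distinct, $\abs{z_n} > R$, $w_n \neq 0$, and $\abs{w_{n+1}} < 1$.
    For $N \geq 1$, define
    \begin{equation*}
        h_N(z) \coloneqq h(z) - \frac{z_{n+1}}{w_n} \Bigl(\frac{z}{z_n}\Bigr)^{N} \prod_{j=0}^{n-1} \frac{z - z_j}{z_n - z_j}.
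    \end{equation*}
    Since $h_N = h$ at $z_0, \dots, z_{n-1}$, the orbits of $(q,w)$ under $F_{h_N}$ and $F_h$ agree up to time $n$.
    At the next step,
    \begin{equation*}
        F_{h_N}^{n+1}(q,w) = \bigl(f(z_n) + w_nh(z_n) - z_{n+1},\, w_{n+1}\bigr) = (0, w_{n+1}).
    \end{equation*}
    Hence $h_N$ satisfies \eqref{eq:return} with $n+1$ in place of $n$, that is, $h_N \in G(q,k)$.
    Finally, $\abs{z_n} > R$ implies that $h_N \to h$ uniformly on $\set{\abs{z} \leq R}$ as $N \to \infty$.
    As $h$ and $R$ were arbitrary, $G(q,k)$ is dense.
\end{proof}

\end{document}
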